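\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\av}[1]{\langle\mu\rangle_{#1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{\bf\Large Muckenhoupt's $C_p$ Problem for Matrix Weights\\ on Variable Lebesgue Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25, 46E30, 47A56.\endgraf
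{\it Key words and phrases}. matrix weight, $C_p$ condition, variable Lebesgue space, Calder\'on--Zygmund operator, sharp maximal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract:}\quad
Let $\pp$ be a log-H\"older continuous exponent with $1<p_-\le p_+<\infty$. We characterize all $m\times m$ matrix weights $W$ for which Calder\'on--Zygmund operators are dominated by the Christ--Goldberg maximal function in $L^\pp(W)$, and all those for which the Fefferman--Stein inequality holds. In both cases the answer is that the scalar weights $|W(\cdot)\vec z|$, $\vec z\in\mathbb C^m$, satisfy Muckenhoupt's $C_\pp$ condition uniformly. No $A_\infty$ condition, doubling, or invertibility is needed. Although this condition is scalar, the constant in the first inequality can be as large as $c\sqrt m$. The proof rests on a selection procedure for seminorms that replaces the scalar stopping times. For merely measurable exponents, we also show that the boundedness of the Christ--Goldberg maximal operator implies its boundedness on the dual space and the boundedness of all Calder\'on--Zygmund operators.}
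\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Two inequalities lie behind much of the weighted theory of function spaces. One, due to Coifman and Fefferman \cite{cf74}, bounds a singular integral by the Hardy--Littlewood maximal function in $L^p(w)$. The other, due to Fefferman and Stein \cite{fs72}, bounds a function by its sharp maximal function. Both hold if $w\in A_\infty$, but this is not necessary. Muckenhoupt \cite{m81} showed that the first inequality for the Hilbert transform implies the weaker condition $C_p$, and he conjectured the converse. Sawyer \cite{s83} extended the necessity to $\mathbb R^n$ and proved that $C_{p+\varepsilon}$ suffices, and Yabuta \cite{y90} did the same for the second inequality. The class $C_p$ does not self-improve \cite{km84}. Lerner \cite{l20} characterized the weak-type versions by a condition $SC_p$, and the conjecture was recently settled by Lerner and Ombrosi \cite{lo26}.

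For matrix weights, the $A_p$ theory of singular integrals goes back to Nazarov, Treil, and Volberg \cite{nt96,tv97,v97}, and the appropriate maximal operator to Christ and Goldberg \cite{cg01,g03}. Scalar results need not survive in this setting: the sharp $A_p$ bounds, for instance, are different \cite{dptv24,jqwx26}. Using convex body domination \cite{nptv17}, Muller and Rivera-R\'{\i}os \cite{mr22} obtained Coifman--Fefferman estimates under sufficient conditions of $A_\infty$ and $C_p$ type.

On variable Lebesgue spaces with log-H\"older exponents, Nieraeth and Penrod \cite{np25} proved that the matrix $\mathscr A_\pp$ condition characterizes the boundedness of Calder\'on--Zygmund operators. Yang, Yuan, and Zeng \cite{yyz1,yyz2} then introduced the larger class $\mathscr A_{\pp,\infty}$ and developed on it a theory of Besov spaces and singular integrals; see \cite{bhyy26} for constant exponents and \cite{cyyz26} for Hardy spaces. This raises the question of which matrix weights, exactly, allow singular integrals to be controlled by maximal functions.

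The main purpose of this article is to answer this question. We prove in Theorem \ref{main} that
$$
\left\|WT\vec f\right\|_{\pp}\lesssim\left\|\sup_{Q\ni\,\cdot}\fint_Q\left|W(\cdot)\vec f(y)\right|dy\right\|_{\pp}
$$
holds for all Calder\'on--Zygmund operators $T$ if and only if the scalar weights $|W(\cdot)\vec z|$ satisfy the $C_\pp$ condition uniformly in $\vec z$. The same condition characterizes the Fefferman--Stein inequality. To our knowledge, for $m\ge2$ the sufficiency is new even for the Hilbert transform and $\pp\equiv2$. We claim no novelty for the scalar conjecture, but we do not use \cite{lo26}, because we need a uniform version with variable exponents.

The matrix case is not a formal consequence of the scalar one. Indeed, with the scalar condition fixed, the constant can grow like $\sqrt m$ (Proposition \ref{dim}). The difficulty is the following. A $C_p$ weight controls a small subset of a cube only through a tail integral, and the tails of different cubes must be summed. Scalar averages are totally ordered, so the large ones form a geometric progression and only the others need tails. The averages of a vector-valued function are seminorms, and which of them is large depends on a direction that changes with the point. To deal with this, we descend the tree of cubes carrying a list of at most $2m^2$ seminorms. Whenever the list overflows, we release a member that is dominated by the sum of the others. In each direction, a released seminorm is then dominated by an earlier or a later one, and we show that either alternative makes the tails summable.

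The rest of the article is arranged in four sections. In Section \ref{s2}, we introduce the class $\mathscr C_\pp$, state the main theorem, and prepare some tools. In Section \ref{s3}, we prove the key estimate for sparse operators (Theorem \ref{sparse}). In Section \ref{s4}, we deduce the main theorem and study the dependence on $m$. In Section \ref{s5}, we drop the continuity of the exponent and extend a duality theorem of Lerner \cite{l26} to matrix weights (Theorem \ref{dual}).

Finally, we fix some notation. Cubes are half-open with edges parallel to the axes, $\ell(Q)$ is the edge length of $Q$, and $\lambda Q$ is its concentric dilate. We write $M$ for the uncentered Hardy--Littlewood maximal operator, $M_m$ for the space of complex $m\times m$ matrices, and $d:=m^2$. Norms may be infinite. The constants in $\lesssim$ and $\sim$ may depend on $n$, $m$, $\pp$, auxiliary exponents, and the constants in the hypotheses, but not on functions, cubes, or dyadic lattices.

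\section{Matrix $\mathscr C_\pp$ Weights}\label{s2}

We begin with variable Lebesgue spaces; see \cite{cf13}. Let $\pp$ be measurable, let $p_-(U)$ and $p_+(U)$ be its essential infimum and supremum on $U$, and let $p_\pm:=p_\pm(\mathbb R^n)$. We always assume that $1<p_-\le p_+<\infty$. Put $\rho(F):=\int|F(x)|^{p(x)}dx$ and $\|F\|_\pp:=\inf\{\lambda>0:\rho(F/\lambda)\le1\}$. If $F$ vanishes outside $U$ and $\|F\|_\pp\le1$, then
\begin{equation}\label{mod}
\|F\|_\pp^{p_+(U)}\le\rho(F)\le\|F\|_\pp^{p_-(U)}.
\end{equation}
The norm has the Fatou property. It is also $s$-convex for $1\le s\le p_-$, that is, $\|(\sum|F_j|^s)^{1/s}\|_\pp^s\le\sum\|F_j\|_\pp^s$. Except in Section \ref{s5}, we assume that $\pp\in LH$:
$$
|p(x)-p(y)|\lesssim\frac1{\log(e+|x-y|^{-1})}\quad\text{and}\quad|p(x)-p_\infty|\lesssim\frac1{\log(e+|x|)}.
$$

We use dyadic lattices in the sense of \cite{ln19}. In particular, every compact set lies in a cube of the lattice, and every cube belongs to some lattice. The three lattice theorem \cite[Theorem 3.1]{ln19} says that, for each lattice $\sD$, the family $\{3Q:Q\in\sD\}$ is the union of $3^n$ lattices, and that each of them has exactly one cube of edge length $3\ell(Q)$ containing a given $Q\in\sD$.

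For $Q\in\cS\subset\sD$, let $\ch(Q)$ be the set of maximal cubes of $\cS$ strictly inside $Q$. We call $\cS$ \emph{sparse} if it is finite and $\sum_{R\in\ch(Q)}|R|\le|Q|/2$ for all $Q\in\cS$. A family $\{Q_i\}\subset\sD$, with repetitions allowed, is \emph{$\Lambda$-Carleson} if $\sum_{Q_i\subset P}|Q_i|\le\Lambda|P|$ for all $P\in\sD$. Sparse families are $2$-Carleson. Conversely, a finite $\Lambda$-Carleson family splits into $C(\Lambda)$ sparse ones: multiplicities are at most $\Lambda$, and we may sort distinct cubes by their generation modulo $\lceil2\Lambda\rceil$.

A \emph{matrix weight} is a measurable $W:\mathbb R^n\to M_m$ with nonnegative definite values. With $\vec f_Q:=\fint_Q\vec f$, let
$$
M^W\vec f(x):=\sup_{Q\ni x}\fint_Q\left|W(x)\vec f(y)\right|dy,\qquad
M^{\#,W}\vec f(x):=\sup_{Q\ni x}\fint_Q\left|W(x)[\vec f(y)-\vec f_Q]\right|dy.
$$
For invertible $W$, the function $M^W\vec f$ is the Christ--Goldberg maximal function of $W\vec f$. A \emph{Calder\'on--Zygmund operator} is an $L^2$-bounded operator whose kernel satisfies the usual size condition and the smoothness condition with a Dini modulus. It acts on vectors componentwise.

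\begin{definition}
A matrix weight $W$ belongs to $\mathscr C_\pp$ if there are $C,\delta>0$ such that, for all $\vec z\in\mathbb C^m$, all cubes $Q$, and all measurable $E\subset Q$,
$$
\big\|\,|W\vec z|\one_E\big\|_\pp\le C\left(\frac{|E|}{|Q|}\right)^\delta\big\|\,|W\vec z|\,M\one_Q\big\|_\pp.
$$
\end{definition}

The following is the main result of this article.

\begin{theorem}\label{main}
Let $\pp\in LH$ with $1<p_-\le p_+<\infty$, and let $W$ be a matrix weight. The following statements are equivalent, where $\vec f$ ranges over all bounded $\mathbb C^m$-valued functions with compact support.
\begin{itemize}
\item[\rm(i)] $W\in\mathscr C_\pp$.
\item[\rm(ii)] $\|WT\vec f\|_\pp\le C_T\|M^W\vec f\|_\pp$ for every Calder\'on--Zygmund operator $T$.
\item[\rm(iii)] The inequality in {\rm(ii)} holds for the Riesz transforms $R_1,\dots,R_n$.
\item[\rm(iv)] $\|W\vec f\|_\pp\lesssim\|M^{\#,W}\vec f\|_\pp$.
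\item[\rm(v)] $\|\sum_{Q\in\cS}\one_Q(\cdot)\fint_Q|W(\cdot)\vec f(y)|\,dy\|_\pp\lesssim\|M^W\vec f\|_\pp$ uniformly over all sparse families $\cS$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For constant $p$, condition (i) says that $|W\vec z|^p\in C_p$ uniformly in $\vec z$. In general, Theorem \ref{main} shows that (ii) and (iv) hold as soon as they hold for the functions $\vec f=g\vec z$ with a fixed direction.
\item[(ii)] We have $\mathscr A_{\pp,\infty}\subset\mathscr C_\pp$. This follows from H\"older's inequality, the reverse H\"older inequality recalled in \cite[Section 2]{yyz2}, and the standard estimate $\|\one_E\|_\pp\lesssim(|E|/|Q|)^\delta\|\one_Q\|_\pp$. The inclusion is strict, since $C_p$ weights may vanish on open sets \cite{m81}.
\end{itemize}
\end{remark}

The proof of Theorem \ref{main} is completed in Section \ref{s4}. We first collect some tools.

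\subsection{Seminorms}

A \emph{seminorm} always means a seminorm on $M_m$, and inequalities between functions on $M_m$ are meant at every $A\in M_m$. Given an integrable $\vec f$ with compact support, define the seminorms
$$
\mu(E)(A):=\int_E\left|A\vec f(y)\right|dy\quad\text{and}\quad\av Q:=\frac{\mu(Q)}{|Q|},
$$
and put
$$
\cM\mu:=\sup_Q\av Q\one_Q\quad\text{and}\quad\cA^{(s)}_\cS\mu:=\Big(\sum_{Q\in\cS}\av Q^s\one_Q\Big)^{1/s}.
$$
If $H(x)$ is a function on $M_m$ for each $x$, we let $\|H\|_W$ be the $L^\pp$ norm of $x\mapsto H(x)(W(x))$. Thus $\|\cM\mu\|_W=\|M^W\vec f\|_\pp$.

\begin{lemma}\label{semi}
\begin{itemize}
\item[\rm(i)] For every seminorm $N$ there are $e_1,\dots,e_d\in M_m$ with $N(e_j)\le1$ such that every seminorm $N'$ vanishing on $\ker N$ satisfies $N'\le[N']N$, where $[N']:=\sum_jN'(e_j)$.
\item[\rm(ii)] If $\sum_iN_i\le N$, then $N_i\le N/2$ for all but at most $2d$ indices. If $R_i\subset Q$ are disjoint cubes with $\av{R_i}\not\le\lambda\av Q$, then $\sum_i|R_i|\le d|Q|/\lambda$.
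\item[\rm(iii)] For $q\ge1$ and any function $\omega\ge0$, we have $\sum_i\|N_i\omega\|_W^q\le d^q\|(\sum_iN_i^q)^{1/q}\omega\|_W^q$.
\item[\rm(iv)] If $N=\mu(E)$, there are $\vec z_1,\dots,\vec z_m$ with $\max_j|A\vec z_j|\le N(A)\le m\sum_j|A\vec z_j|$ for all $A$.
\end{itemize}
\end{lemma}

\begin{proof}
In the unit ball of $M_m/\ker N$, choose a basis $\{e_j\}$ whose determinant has maximal modulus, and pad it with zeros. By Cramer's rule, the coordinates of any $A$ are at most $N(A)$ in modulus. This gives (i).

In (ii) we have $\sum_i[N_i]\le d$, which proves the first claim. For the second, take $N=\mu(Q)$ and note that $[\mu(R_i)]>\lambda|R_i|/|Q|$. For (iii), take $N=(\sum N_i^q)^{1/q}$ and note that $\sum_i[N_i]^q\le d^q$.

For (iv), choose the $\vec z_j$ in the same way in the compact set $K:=\{\int_E\sigma\vec f:\|\sigma\|_\infty\le1\}$. Then $|A\vec z_j|\le N(A)$, and each row $a$ of $A$ satisfies $\int_E|a\vec f|=\max_{\vec z\in K}|a\vec z|\le\sum_j|a\vec z_j|$. Now sum over the rows.
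\end{proof}

\begin{definition}
Let $\psi:\{0,1,\dots\}\to(0,\infty)$. We say that $W$ satisfies $(SC_\psi)$ if, for all $\vec z$ and $t$,
\begin{equation}\label{sc}
\big\|\,|W\vec z|\one_E\big\|_\pp\le\psi(t)\big\|\,|W\vec z|\,M\one_\Omega\big\|_\pp
\end{equation}
whenever $\Omega$ is a finite union of disjoint cubes $R_j$ of one lattice, $E\subset\Omega$, and $|E\cap R_j|\le2^{-t}|R_j|$ for all $j$. If this is required only when $\Omega$ is a single cube, we say that $W$ satisfies $(C_\psi)$.
\end{definition}

The first condition is modeled on Lerner's $SC_p$ \cite{l20}. By Lemma \ref{semi}(iv), inequality \eqref{sc} implies that, for every multiple $N$ of a seminorm $\mu(E')$,
\begin{equation}\label{scN}
\|N\one_E\|_W\le d\,\psi(t)\|N\,M\one_\Omega\|_W.
\end{equation}

\subsection{Two Estimates in Variable Lebesgue Spaces}

This subsection contains the only two arguments that use $\pp\in LH$. We call a finite family of cubes $\{Q_i\}$ \emph{tame} if, for all $L\ge1$,
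\begin{equation}\label{tame}
\#\{i:\ Q_i\cap B(0,L)\ne\emptyset,\ \ell(Q_i)\ge1/L\}\lesssim L^{2n}.
\end{equation}
Disjoint families are tame. Call $Q$ \emph{central} if $\ell(Q)\ge1$ and $0\in3Q$. A noncentral cube meeting $B(0,L)$ has $\ell(Q)\le L$. Hence noncentral cubes of one lattice, each repeated boundedly often, also form a tame family.

The first estimate is obvious when $\pp$ is constant.

\begin{lemma}\label{sum}
Let $1<r<p_-$, let $\{Q_i\}$ be tame, let $\Omega_i\subset Q_i$, and let $N_i$ be seminorms. Put $g_i:=N_i(W)M\one_{\Omega_i}$. If $F_i\ge0$ vanishes outside $Q_i$ and $\|F_i\|_\pp\le\|g_i\|_\pp$, then
$$
\Big\|\sup_iF_i\Big\|_\pp\lesssim\Big\|\Big(\sum_ig_i^r\Big)^{1/r}\Big\|_\pp.
$$
\end{lemma}

\begin{proof}
Normalize the right-hand side to be $1$. Since $\pp\ge r$, we have $\sum_i\rho(g_i)\le1$. It suffices to prove that $\sum_i\rho(F_i)\lesssim1$. Fix $\eta>0$ with $r+2n\eta<p_-$. For $k\ge0$, let $I_k:=\{i:2^{-k-1}<\|g_i\|_\pp\le2^{-k}\}$ and $L:=2^{\eta k}$.

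To each $i\in I_k$ not counted in \eqref{tame} we assign a set $U\supset Q_i$.
\begin{itemize}
\item If $Q_i$ misses $B(0,L)$, let $U:=\mathbb R^n\setminus B(0,L/2)$. Outside $U$ we have $M\one_{\Omega_i}\sim M\one_{\Omega_i}(0)$.
\item Otherwise $\ell(Q_i)<1/L$. Let $U:=5J$, where $J$ belongs to a fixed grid of mesh $1/L$ and meets $Q_i\cap B(0,L)$. Outside $U$ we have $M\one_{\Omega_i}(x)\sim|\Omega_i||x-x_J|^{-n}$, where $x_J$ is the center of $J$.
\end{itemize}
There are $O(L^{2n})$ such sets, and each satisfies $p_+(U)-p_-(U)\lesssim1/(k+1)$. If $\|g_i\one_U\|_\pp\ge2^{-k-2}$, then \eqref{mod} gives
$$
\rho(F_i)\le2^{-kp_-(U)}\lesssim2^{-(k+2)p_+(U)}\le\rho(g_i).
$$
If not, then $\|g_i\one_{U^c}\|_\pp\ge2^{-k-2}$. On $U^c$, all the functions $M\one_{\Omega_i}$ assigned to $U$ are comparable to multiples of one function. So Lemma \ref{semi}(iii) gives $\sum_i\|g_i\one_{U^c}\|_\pp^r\lesssim1$ for these indices, and the second alternative occurs $O(2^{kr})$ times for each $U$.

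Thus $\rho(F_i)\lesssim\rho(g_i)$ for all but $O(2^{k(r+2n\eta)})$ indices $i\in I_k$. Each exceptional index has $\rho(F_i)\le2^{-kp_-}$. Summing over $k$ completes the proof.
\end{proof}

The second estimate takes care of the central cubes.

\begin{lemma}\label{central}
Let $1\le s<p_-$, and let $W$ satisfy $(C_\psi)$ with $\sum_t\psi(t)^s<\infty$. Then $\|\cA^{(s)}_\cS\mu\|_W\lesssim\|\cM\mu\|_W$ for every family $\cS$ of central cubes of one lattice.
\end{lemma}

\begin{proof}
We may assume that $\|\cM\mu\|_W<\infty$. Let $J_l:=[-2^l,2^l)^n$ for $l\ge0$. Each central cube lies in a $J_l$ of comparable size, and each $J_l$ is used boundedly often. So we may replace $\cS$ by $\{J_l\}$. Let $D_0:=J_0$ and $D_l:=J_l\setminus J_{l-1}$. We use the following case of H\"ast\"o's local-to-global principle \cite{h09}:
\begin{equation}\label{loc}
\|F\|_\pp^{p_\infty}\sim\sum_k\|F\one_{D_k}\|_\pp^{p_\infty}.
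\end{equation}
To see this, let $a:=\|F\one_{D_k}\|_\pp\le1$. By \eqref{mod}, $\rho(F\one_{D_k})\sim a^{p_\infty}$ if $a\ge2^{-k}$, and both quantities are at most $2^{-k}$ otherwise. Homogeneity then gives \eqref{loc}.

Put $u_l:=\mu(D_l)/|J_l|$ and $\tau_l:=\|u_lM\one_{J_l}\|_W$, so that $\tau_l\lesssim\|\cM\mu\|_W$. For $l\ge k$,
$$
\av{J_l}=2^{(k-l)n}\av{J_k}+\sum_{k<j\le l}2^{(j-l)n}u_j.
$$
Hence $\cA^{(s)}_\cS\mu\lesssim\cM\mu+(\sum_{l>k}u_l^s)^{1/s}$ on $D_k$. By \eqref{scN}, $\|u_l\one_{D_k}\|_W\le d\psi(l-k)\tau_l$. Using $s$-convexity, \eqref{loc}, and Young's inequality in $\ell^{p_\infty/s}$, we obtain
$$
\|\cA^{(s)}_\cS\mu\|_W\lesssim\|\cM\mu\|_W+\Big(\sum_l\tau_l^{p_\infty}\Big)^{1/p_\infty}.
$$

Choose $t_1$ with $d\psi(t_1)\le1/2$. The terms with $l<t_1$ are harmless. For $l\ge t_1$, inequality \eqref{scN} shows that the set $J_{l-t_1}$ contributes at most $\tau_l/2$ to $\tau_l$. Moreover, $u_lM\one_{J_l}\lesssim\mu(D_l)/|J_k|$ on $D_k$. By \eqref{loc} and Lemma \ref{semi}(iii) with $q=1$,
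$$
\sum_{l\ge t_1}\tau_l^{p_\infty}\lesssim\sum_k\Big(\sum_{l<k+t_1}\frac{\|\mu(D_l)\one_{D_k}\|_W}{|J_k|}\Big)^{p_\infty}
\lesssim\sum_k\|\av{J_{k+t_1}}\one_{D_k}\|_W^{p_\infty}\lesssim\|\cM\mu\|_W^{p_\infty}.\qedhere
$$
\end{proof}

\section{Sparse Operators}\label{s3}

The main result of this section is the following estimate. We use case (a) to upgrade $(C_\psi)$ to $(SC_\psi)$, and then case (b) to treat matrix weights.

\begin{theorem}\label{sparse}
Let $1\le s<p_-$ and $\sum_t\psi(t)^s<\infty$. Assume that either
\begin{itemize}
\item[\rm(a)] $m=1$ and $W$ satisfies $(C_\psi)$, or
\item[\rm(b)] $m$ is arbitrary and $W$ satisfies $(SC_\psi)$.
\end{itemize}
Then $\|\cA^{(s)}_\cS\mu\|_W\lesssim\|\cM\mu\|_W$ for all sparse $\cS$ and all integrable $\vec f$ with compact support.
\end{theorem}

We fix $r\in(s,p_-)$ and prepare two lemmas that involve no weight. For $P$ in a lattice $\sD$, put
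$$
\mu^*_P:=\sup_{P\subset P'\in\sD}\av{P'}\quad\text{and}\quad\Phi_P:=\av P^s(\mu_P^*)^{r-s}.
$$

\subsection{Domination of Tails}

\begin{lemma}\label{tails}
Let $\{Q_i\}\subset\sD$ be a finite $\Lambda$-Carleson family, and let $v_i$ be seminorms such that
\begin{equation}\label{pack}
\sum_{Q_i\subset P}v_i^r\le\Lambda|P|^r\Phi_P\quad\text{for all }P\in\sD.
\end{equation}
Then there are sparse families $\cS_1,\dots,\cS_{3^n}$, whose cubes have edge length at least $\min_i\ell(Q_i)$, such that
$$
\Big[\sum_i\Big(\frac{v_i}{|Q_i|}M\one_{Q_i}\Big)^r\Big]^{1/r}\lesssim\cM\mu+\sum_j\cA^{(s)}_{\cS_j}\mu.
$$
\end{lemma}

\begin{proof}
For $Q\in\sD$ we have $(M\one_Q/|Q|)^r\lesssim\sum_{Q\subset P\in\sD}|P|^{-r}\one_{3P}$. In each of the $3^n$ lattices of tripled cubes, replace $Q_i$ by the cube of edge length $3\ell(Q_i)$ that contains it. The hypotheses persist with a larger $\Lambda$. Indeed, a cube $P$ of the new lattice is a union of $3^n$ cubes $P'\in\sD$, and every $\sD$-ancestor of $P'$ lies in an ancestor of $P$ of three times its edge length. It therefore suffices to find, in one lattice, a sparse $\cS$ with
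\begin{equation}\label{dom}
\sum_P\frac{\beta(P)}{|P|^r}\one_P\lesssim(\cM\mu)^r+\sum_{P\in\cS}\Phi_P\one_P,\quad\text{where }\beta(P):=\sum_{Q_i\subset P}v_i^r,
\end{equation}
because $\Phi_P\le\av P^s(\cM\mu)^{r-s}$ on $P$.

Choose a top cube containing all the $Q_i$. On its ancestors $\beta$ is constant, so their contribution is a geometric sum, which is $O((\cM\mu)^r)$ by \eqref{pack}. We put the top cube in $\cS$, and we now define the children of a cube $P_0\in\cS$.

Let $\mathcal F$ consist of the maximal cubes $F\subset P_0$ with $\av F\not\le4d\av{P_0}$. By Lemma \ref{semi}(ii), $\sum_{F\in\mathcal F}|F|\le|P_0|/4$. Let $\mathcal C$ be the set of cubes $P\subset P_0$ contained in no $F\in\mathcal F$. For $P\in\mathcal C$ we have $\Phi_P\lesssim\Phi_{P_0}$, and hence $\beta(P)\lesssim|P|^r\Phi_{P_0}$. The last bound also holds for $F\in\mathcal F$, whose dyadic parent is in $\mathcal C$. Since $r>1$,
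$$
\sum_{P\in\mathcal C}\beta(P)|P|^{1-r}\lesssim\sum_{Q_i\in\mathcal C}v_i^r|Q_i|^{1-r}+\sum_{F\in\mathcal F}\beta(F)|F|^{1-r}
\lesssim\Phi_{P_0}\Big(\sum_{Q_i\subset P_0}|Q_i|+|P_0|\Big)\lesssim\Phi_{P_0}|P_0|.
$$
Define the seminorms
$$
N_x:=\Big[\sum_{P\in\mathcal C}\frac{\beta(P)}{|P|^r}\one_P(x)\Big]^{1/r}\quad\text{and}\quad N:=\Big(\fint_{P_0}N_x^r\,dx\Big)^{1/r}.
$$
We have just shown that $N^r\lesssim\Phi_{P_0}$. In the notation of Lemma \ref{semi}(i), $\fint_{P_0}[N_x]\,dx\le d$. Hence the set $U:=\{x\in P_0:N_x\not\le4dN\}$ has measure at most $|P_0|/4$.

The children of $P_0$ are the maximal cubes that lie in $U$ or belong to $\mathcal F$; we keep only those with $\beta\ne0$. Their total measure is at most $|P_0|/2$. Fix $x$, and consider the cubes $P\subset P_0$ that contain $x$, have $\beta(P)\ne0$, and lie in no child. They form a finite chain in $\mathcal C$ whose smallest member contains a point $x'\notin U$. Their contribution to \eqref{dom} is thus at most $N_{x'}^r\lesssim\Phi_{P_0}$. The recursion stops because only finitely many subcubes of the top cube have $\beta\ne0$. This proves \eqref{dom}.
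\end{proof}

\subsection{A Packing Estimate}

Let $\cS\subset\sD$ be sparse. We attach to each $Q\in\cS$ a set of \emph{items}. An item $i$ consists of the cube $Q_i:=Q$, a set of children $\mathcal R_i\subset\ch(Q)$, and a seminorm $u_i$.
\begin{itemize}
\item Each child $R$ with $\mu(R)\not\le\mu(Q)/2$ forms its own item, with $\mathcal R_i:=\{R\}$ and $u_i:=\mu(Q\setminus R)/|Q|$.
\item The remaining children, if there are any, form a single item, with $u_i:=\av Q$.
\end{itemize}
By Lemma \ref{semi}(ii), each cube has at most $2d+1$ items. In both cases,
\begin{equation}\label{item}
u_i\le\av{Q_i}\quad\text{and}\quad\mu(Q_i\setminus R)\le|Q_i|u_i\le2\mu(Q_i\setminus R)\quad\text{for }R\in\mathcal R_i.
\end{equation}
We say that $i'$ \emph{precedes} $i$ if $Q_i\subset R$ for some $R\in\mathcal R_{i'}$.

\begin{lemma}\label{packing}
Let $\Omega_i\subset Q_i$ be measurable. Suppose that, for each $A\in M_m$ and each item $i$, at least one of the following holds:
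\begin{itemize}
\item[$(\alpha)$] $u_i(A)\le2d\,u_{i'}(A)$ for some $i'$ that precedes $i$;
\item[$(\beta)$] every point of $\Omega_i$ lies in a cube $Q_{i'}$ such that $i$ precedes $i'$ and $u_i(A)\le2d\,u_{i'}(A)$.
\end{itemize}
Then the seminorms $v_i:=|\Omega_i|u_i$ satisfy \eqref{pack}, with $\Lambda$ depending only on $n$, $m$, $r$, and $s$.
\end{lemma}

\begin{proof}
Fix $A$ and evaluate all seminorms at $A$, so that $\mu$ becomes a positive measure. Fix $P\in\sD$. For $Q\in\cS$, let
$$
\sigma(Q):=\mu(Q)^{r-1}\sum_{R\in\ch(Q)}\min\{\mu(R),\mu(Q\setminus R)\}.
$$
With $c:=\min\{1,r-1\}$, we have $1-\theta^{r-1}\ge c(1-\theta)$ on $[0,1]$. Hence, if $\mu(Q)>0$,
$$
\mu(Q)^r-\sum_{R\in\ch(Q)}\mu(R)^r\ge c\,\mu(Q)^{r-2}\sum_{R\in\ch(Q)}\mu(R)\mu(Q\setminus R)\ge\frac c2\sigma(Q).
$$
The left-hand sides telescope, and so
\begin{equation}\label{tele}
\sum_{Q\in\cS,\,Q\subset P}\sigma(Q)\lesssim\mu(P)^r\le|P|^r\Phi_P.
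\end{equation}

Suppose that $i$ satisfies $(\beta)$. Then $\Omega_i$ is contained in the union of the cubes $R\in\mathcal R_i$. Each $\Omega_i\cap R$ is covered by disjoint cubes $Q_{i'}\subset R$ with $\av{Q_{i'}}\ge u_i/(2d)$. Thus $u_i|\Omega_i\cap R|\le2d\mu(R)$. By \eqref{item}, we also have $u_i|\Omega_i\cap R|\le2\mu(Q_i\setminus R)$ and $v_i\le\mu(Q_i)$. It follows that $v_i^r\lesssim\sigma(Q_i)$, and \eqref{tele} disposes of these items.

Suppose next that $Q_i\subset P$ and that $i$ satisfies $(\alpha)$. Then $v_i\lesssim\min\{\mu(Q_i),u_{i'}|Q_i|\}$. For any $R\in\sD$ and $\lambda\ge0$, we claim that
\begin{equation}\label{scale}
\sum_{Q\in\sD,\,Q\subset R}\min\{\mu(Q),\lambda|Q|\}^r\lesssim\min\{\mu(R),\lambda|R|\}^s(\lambda|R|)^{r-s}.
\end{equation}
Indeed, the cubes with $|Q|=2^{-kn}|R|$ contribute at most $2^{-kn(r-s)}$ times the right-hand side.

If $Q_{i'}\not\subset P$, then $Q_{i'}\supset P$ and $u_{i'}\le\mu_P^*$. By \eqref{scale} with $R=P$, all such items contribute $O(|P|^r\Phi_P)$. Otherwise $Q_i\subset R\in\mathcal R_{i'}$ with $Q_{i'}\subset P$. By \eqref{scale} and \eqref{item}, the items with a given pair $(i',R)$ contribute at most a constant times
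$$
\min\{\mu(R),\mu(Q_{i'}\setminus R)\}\,\mu(Q_{i'})^{r-1}.
$$
We sum over the pairs and apply \eqref{tele} once more.
\end{proof}

\subsection{The Selection Procedure}

We are now ready to prove Theorem \ref{sparse}.

\begin{proof}[Proof of Theorem \ref{sparse}]
Assume that $\|\cM\mu\|_W<\infty$, and fix $\ell_0>0$. Let $\Gamma$ be the supremum of $\|\cA^{(s)}_\cS\mu\|_W$ over all sparse families, in all lattices, whose cubes have edge length at least $\ell_0$. Then $\Gamma<\infty$. Indeed, there are only finitely many scales between $\ell_0$ and the diameter of the support of $\vec f$, and the larger scales contribute a geometric sum that is $O(\cM\mu)$. We shall bound $\Gamma$ independently of $\ell_0$. Let $\cS$ be one of these families. By Lemma \ref{central}, we may discard its central cubes.

\emph{Step 1. Releasing the items.} We assign to each item $i$ a family $\cE_i\subset\cS$ of disjoint subcubes of $Q_i$, at which $i$ is said to be \emph{released}. We put $\Omega_i:=\bigcup_{R\in\cE_i}R$.

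In case (a), the $u_i$ are multiples of one seminorm. Let $\cE_i:=\{Q_i\}$ if $u_i\le2u_{i'}$ for some $i'$ preceding $i$, and let $\cE_i:=\emptyset$ otherwise. Then $(\alpha)$ holds for the former items, and $(\beta)$ holds vacuously for the latter.

In case (b), we define for each $Q\in\cS$ a list $\mathcal B(Q)$ of at most $2d$ items. The maximal cubes have empty lists. If $R\in\ch(Q)$, we add to $\mathcal B(Q)$ the item $j$ of $Q$ with $R\in\mathcal R_j$. If the resulting list has at most $2d$ members, it is $\mathcal B(R)$. If it has $2d+1$ members, then Lemma \ref{semi}(ii) provides a member $i$ with
\begin{equation}\label{red}
u_i\le\sum_{i'\ne i}u_{i'},
\end{equation}
where $i'$ runs over the list. We delete $i$ to obtain $\mathcal B(R)$, and we put $R$ in $\cE_i$. A deleted item does not return in the subcubes of $R$, so the cubes of $\cE_i$ are disjoint.

The members of a list are totally ordered by precedence, and their cubes contain $R$. Given $A$, inequality \eqref{red} yields a member $i'\ne i$ with $u_i(A)\le2d\,u_{i'}(A)$. If $(\alpha)$ fails for $i$ and $A$, then $i$ must precede $i'$, whichever $R\in\cE_i$ we consider, and this is $(\beta)$. So Lemma \ref{packing} applies in both cases.

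\emph{Step 2. A pointwise estimate.} Let $P_0\supsetneq\dots\supsetneq P_K$ be the cubes of $\cS$ containing $x$. For $k<K$, let $i_k$ be the item of $P_k$ with $P_{k+1}\in\mathcal R_{i_k}$. Since $|P_{k+1}|\le|P_k|/2$, we get from \eqref{item} that
$$
\av{P_k}\le\sum_{k\le l<K}2^{k-l}u_{i_l}+2^{k-K}\av{P_K}.
$$
Therefore $\cA^{(s)}_\cS\mu(x)\le2(\sum_{l<K}u_{i_l}^s)^{1/s}+2\cM\mu(x)$, and each $u_{i_l}$ is at most $\cM\mu(x)$.

The items $i_l$ that are not released at any $P_k$ have $\sum u_{i_l}\le2d\,\cM\mu(x)$. In case (a), this is because each of them is more than twice the previous ones. In case (b), it is because they form the list $\mathcal B(P_K)$. Moreover, at most one of the items $i_l$ is released at each $P_k$.

Let $E_i^t$ be the union of the cubes of $\cS$ lying $t$ generations below a cube of $\cE_i$. Then $|E_i^t\cap R|\le2^{-t}|R|$ for $R\in\cE_i$. If $i$ is released at $P_{K-t}$, then $x\in E_i^t$. Hence, for every $t_0\ge1$,
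\begin{equation}\label{point}
\cA^{(s)}_\cS\mu\le2(2d+t_0+1)\cM\mu+2\Big[\sum_{t\ge t_0}\Big(\sup_iu_i\one_{E_i^t}\Big)^s\Big]^{1/s}.
\end{equation}

\emph{Step 3. Absorption.} By \eqref{scN}, $\|u_i\one_{E_i^t}\|_W\le d\psi(t)\|u_iM\one_{\Omega_i}\|_W$. In case (a), this needs only $(C_\psi)$, since $\Omega_i$ is a cube or is empty. The family $\{Q_i\}$ is tame, so Lemma \ref{sum} gives
\begin{equation}\label{small}
\Big\|\sup_iu_i\one_{E_i^t}\Big\|_W\lesssim\psi(t)\|G\|_W,\quad\text{where }G:=\Big[\sum_i(u_iM\one_{\Omega_i})^r\Big]^{1/r}.
\end{equation}
We have $M\one_{\Omega_i}\lesssim\one_{3Q_i}+\frac{|\Omega_i|}{|Q_i|}M\one_{Q_i}$. With $v_i:=|\Omega_i|u_i$, it follows that
$$
G\lesssim\Big(\sum_{Q\in\cS}\av{3Q}^s\one_{3Q}\Big)^{1/s}+\Big[\sum_i\Big(\frac{v_i}{|Q_i|}M\one_{Q_i}\Big)^r\Big]^{1/r}.
$$
In each of the $3^n$ lattices, the cubes $3Q$ form a Carleson family. So the first term has norm $O(\Gamma)$. By Lemmas \ref{packing} and \ref{tails}, the second has norm $O(\Gamma+\|\cM\mu\|_W)$. Combining this with \eqref{point}, \eqref{small}, and $s$-convexity, and taking the supremum over $\cS$, we obtain
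$$
\Gamma\le C(1+t_0)\|\cM\mu\|_W+C\Big[\sum_{t\ge t_0}\psi(t)^s\Big]^{1/s}\big(\Gamma+\|\cM\mu\|_W\big),
$$
where $C$ is independent of $t_0$ and $\ell_0$. Choosing $t_0$ large, we conclude that $\Gamma\lesssim\|\cM\mu\|_W$.
\end{proof}

Case (a) has the following consequence.

\begin{proposition}\label{improve}
If $W$ satisfies $(C_\psi)$ with $\psi(t)=C/(1+t)$, then it satisfies $(SC_{\widetilde\psi})$ with $\widetilde\psi(t)=\widetilde C2^{-\delta t}$ for some $\widetilde C,\delta>0$. In particular, $W\in\mathscr C_\pp$.
\end{proposition}

\begin{proof}
Fix $\vec z$ and let $w:=|W\vec z|$; all the constants below are independent of $\vec z$. Fix $1<s<r<p_-$, and let $\Omega=\bigcup R_j$, $E$, and $t$ be as in \eqref{sc}. Since $\sum_{R_j\subset P}|R_j|^r\le|\Omega\cap P|^r$, Lemma \ref{tails} applies with $m=1$, $f=\one_\Omega$, and $v_j(A)=|R_j||A|$. Using Lemma \ref{sum}, then Lemma \ref{tails}, and then Theorem \ref{sparse}(a), we find that
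\begin{equation}\label{logsc}
\|w\one_E\|_\pp\lesssim\psi(t)\Big\|w\Big[\sum_j(M\one_{R_j})^r\Big]^{1/r}\Big\|_\pp\lesssim\frac1{1+t}\|wM\one_\Omega\|_\pp.
\end{equation}
By the Fatou property, this extends to countably many $R_j$.

It remains to improve the decay. We use the standard consequence $M\one_{\{Mg>\lambda\}}\lesssim Mg/\lambda$ of the weak type $(1,1)$ of $M$. Define the nonincreasing function
$$
\phi(\lambda):=\big\|w\min\{1,M\one_E/\lambda\}\big\|_\pp.
$$
Let $U:=\{M\one_E>\lambda\}$, and let $\Omega'$ be the union of the maximal dyadic cubes in which $U$ has density greater than $2^{-t_1-n}$. These cubes cover $U$ almost everywhere, and $U$ has density at most $2^{-t_1}$ in each of them. Moreover, $M\one_{\Omega'}\lesssim2^{t_1}M\one_U\lesssim2^{t_1}M\one_E/\lambda$. Taking $t_1$ large in \eqref{logsc}, we obtain a constant $\Lambda\ge1$ such that $\|w\one_U\|_\pp\le\phi(\lambda/\Lambda)/4$ for all $\lambda>0$. Consequently,
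$$
\phi(\lambda)\le\big\|w\one_{\{M\one_E>\lambda/4\}}\big\|_\pp+\tfrac14\phi(\lambda/4)\le\tfrac12\phi\big(\lambda/(4\Lambda)\big).
$$
Iteration gives $\|w\one_E\|_\pp\le\phi(1)\lesssim2^{-\delta t}\phi(2^{-t})$.

Finally, $\min\{1,2^tM\one_E\}\lesssim M\one_\Omega$. Indeed, let $J$ be a cube containing $x$. If $J$ meets some $R_j$ with $\ell(R_j)\ge\ell(J)$, then $M\one_\Omega(x)\ge3^{-n}$. Otherwise $|E\cap J|\le2^{-t}|\Omega\cap3J|$. Thus $\phi(2^{-t})\lesssim\|wM\one_\Omega\|_\pp$.
\end{proof}

\section{Boundedness of Classical Operators}\label{s4}

In this section, we prove Theorem \ref{main} and then show that its constants must depend on $m$.

\subsection{Singular Integrals and Sharp Maximal Functions}

We recall the convex body domination theorem \cite[Theorem 3.4]{nptv17}. Let $T$ be a Calder\'on--Zygmund operator, and let $\vec f$ be bounded with compact support. Then there is a family $\cS$ of cubes, with disjoint subsets $E_Q\subset Q$ satisfying $|E_Q|\gtrsim|Q|$, such that, for almost every $x$,
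$$
T\vec f(x)\in C_T\sum_{Q\in\cS}\one_Q(x)\Big\{\fint_Q\sigma\vec f:\ \|\sigma\|_\infty\le1\Big\}.
$$
Complex-valued operators and functions are handled by separating real and imaginary parts. In particular,
\begin{equation}\label{cbd}
|AT\vec f(x)|\lesssim\sum_{Q\in\cS}\av Q(A)\one_Q(x)\quad\text{for all }A\in M_m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (v). Apply Proposition \ref{improve}, and then Theorem \ref{sparse}(b) with $s=1$.

(v) $\Rightarrow$ (ii). Each cube in \eqref{cbd} lies in a cube of comparable size from one of $3^n$ lattices, and the enlarged cubes form Carleson families. So (ii) follows from (v) and the Fatou property. The implication (ii) $\Rightarrow$ (iii) is trivial.

(v) $\Rightarrow$ (iv). Define the seminorms $o_Q(A):=\fint_Q|A(\vec f-\vec f_Q)|$. Choose a cube $Q_0$ that contains the support of $\vec f$ and on at least half of which $\vec f=0$. Then $|A\vec f_{Q_0}|\le2o_{Q_0}(A)$. Starting from $Q_0$, build a family $\cS$ by taking as children of $Q$ the maximal dyadic subcubes $R$ such that
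$$
\fint_R|A(\vec f-\vec f_Q)|>2d\,o_Q(A)\quad\text{for some }A.
$$
By Lemma \ref{semi}(ii), the set $D_Q:=Q\setminus\bigcup_{R\in\ch(Q)}R$ has measure at least $|Q|/2$. These sets partition $Q_0$ up to a null set. Write $\widehat R$ for the parent of $R$ in $\cS$, with $\widehat{Q_0}:=Q_0$. By maximality and Lebesgue differentiation,
\begin{equation}\label{osc}
|A(\vec f_R-\vec f_{\widehat R})|+o_R(A)\lesssim o_{\widehat R}(A)\quad\text{and}\quad|A(\vec f-\vec f_Q)|\lesssim o_Q(A)\ \text{ a.e. on }D_Q.
\end{equation}
Hence $|A\vec f|\lesssim\sum_{Q\in\cS}o_Q(A)\one_Q$.

Let $\vec c_Q$ be the mean of $\vec f$ over $D_Q$, and put
$$
\vec g_1:=\sum_{Q\in\cS}(\vec f-\vec c_Q)\one_{D_Q},\quad\vec g_2:=\sum_{Q\in\cS}(\vec c_Q-\vec c_{\widehat Q})\one_{D_Q},\quad\nu(E)(A):=\int_E\big(|A\vec g_1|+|A\vec g_2|\big).
$$
For $Q\in\cS$, telescoping gives
$$
\int_Q|A(\vec f-\vec c_Q)|\le\int_Q|A\vec g_1|+\sum_{R\in\cS,\,R\subsetneq Q}|R||A(\vec c_R-\vec c_{\widehat R})|\le2\nu(Q)(A),
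$$
so $o_Q\le4\nu(Q)/|Q|$. By (v), applied to $\vec g_1$ and $\vec g_2$, it remains to prove that
\begin{equation}\label{nu}
\nu(J)/|J|\lesssim\sup_{Q\ni x}o_Q\quad\text{for every cube }J\text{ and every }x\in J.
\end{equation}

By \eqref{osc}, $|A\vec g_1|+|A\vec g_2|\lesssim o_{\widehat Q}(A)$ on $D_Q$. For $R\in\cS$, we have $\int_R|A\vec g_1|\le2|R|o_R(A)$. Since $\sum_{Q'\in\ch(Q)}|D_{Q'}|\le|D_Q|$ for every $Q\in\cS$, we also have
$$
\sum_{Q\in\cS,\,Q\subsetneq R}|D_Q||A(\vec c_Q-\vec c_{\widehat Q})|\le2\sum_{Q\in\cS,\,Q\subset R}\int_{D_Q}|A(\vec f-\vec f_R)|=2|R|o_R(A).
$$
Thus $\nu(R)\lesssim|R|o_{\widehat R}$. It follows that every dyadic $P\subset Q_0$ satisfies $\nu(P)\lesssim|P|o_{\widehat Q}$, where $Q$ is the smallest cube of $\cS$ containing $P$.

If $\ell(J)\le\ell(Q_0)$, cover $J\cap Q_0$ by at most $2^n$ dyadic cubes $P$ that meet $J$ and have $\ell(J)\le\ell(P)<2\ell(J)$. For each of them, $x\in3\widehat Q$ and $o_{\widehat Q}\lesssim o_{3\widehat Q}$. If $J$ is larger and meets $Q_0$, then $\nu(J)\lesssim|Q_0|o_{Q_0}\lesssim|J|o_{3J}$. This proves \eqref{nu}.

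(iii) or (iv) $\Rightarrow$ (i). We use the test function of Sawyer \cite{s83} and Yabuta \cite{y90}. Let $w:=|W\vec z|$, and let $E\subset Q$ with $0<|E|\le2^{-t}|Q|$. Put $b:=\log^+(2^tM\one_E)$. Then $b=t\log2$ almost everywhere on $E$, the support of $b$ lies in a fixed dilate of $Q$, and $\int b\lesssim|Q|$. Also, $\|b\|_{\rm BMO}\lesssim1$ by \cite{cr80}. It follows that $M^{\#,W}(b\vec z)\lesssim wM\one_Q$. So (iv) implies
\begin{equation}\label{nec}
t\|w\one_E\|_\pp\lesssim\|wM\one_Q\|_\pp.
\end{equation}

Assume (iii) instead. By \cite{fs72}, $b=g_0+\sum_jR_jg_j$ modulo constants, where $\|g_j\|_\infty\lesssim1$. Let $h_j:=g_j\one_{2Q}$. On $Q$ we have $b=\sum_jR_jh_j+c+O(1)$ for a constant $c$, and averaging over $Q$ shows that $|c|\lesssim1$. Thus $t\lesssim1+\sum_j|R_jh_j|$ on $E$, while $Mh_j\lesssim M\one_Q$. Applying (iii) to $h_j\vec z$ gives \eqref{nec} again.

Since $\one_E\le M\one_Q$, estimate \eqref{nec} is $(C_\psi)$ with $\psi(t)=C/(1+t)$. Proposition \ref{improve} now yields (i).
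\end{proof}

\subsection{Dependence on the Matrix Size}

The next example, in the spirit of \cite{gptv04}, shows that the finite dimension in Lemma \ref{semi} is essential.

\begin{proposition}\label{dim}
For every even $m$ there is an $m\times m$ matrix weight $W$ on $\mathbb R$ that belongs to $\mathscr C_2$ with absolute constants $C$ and $\delta$, but for which the constant in Theorem \ref{main}{\rm(ii)} for the Hilbert transform $H$ is at least $c\sqrt m$. Here $c>0$ is absolute.
\end{proposition}

\begin{proof}
In this proof all constants are independent of $m=2k$. Let $\xi(x):=(\sin2^jx,-\cos2^jx)_{j=1}^k$ and $W:=(I+\xi\xi^{T})^{1/2}$, so that $|W\vec z|^2=|\vec z|^2+|\xi\cdot\vec z|^2$. The lacunary sum $\xi\cdot\vec z$ has BMO norm $O(|\vec z|)$. By the John--Nirenberg inequality, $w:=|W\vec z|$ satisfies
$$
\Big(\fint_Qw^4\Big)^{1/4}\lesssim|\vec z|+\Big|\fint_Q\xi\cdot\vec z\Big|\lesssim\Big(\fint_Qw^2\Big)^{1/2}.
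$$
Hence $W\in\mathscr C_2$ with $\delta=1/4$.

Fix a nonzero Schwartz function $\varphi$ with $\widehat\varphi$ supported in $(-1,1)$, and let $\vec f(y):=\varphi(y)(\cos2^jy,\sin2^jy)_{j=1}^k$. Then $H\vec f=\varphi\xi$, so $|WH\vec f|\ge k|\varphi|$. On the other hand,
$$
|W(x)\vec f(y)|\le|\varphi(y)|\big(\sqrt k+|S(x-y)|\big),\quad\text{where }S(u):=\sum_{j=1}^k\sin2^ju.
$$
Since $S$ is odd and has BMO norm $O(\sqrt k)$, its $L^3$ averages over intervals containing $0$ are $O(\sqrt k)$. By H\"older's inequality, $M^W\vec f\lesssim\sqrt k\,[M(|\varphi|^{3/2})]^{2/3}$, and so $\|M^W\vec f\|_2\lesssim\sqrt k$. Because $W$ is bounded, truncating $\vec f$ to a large interval completes the proof.
\end{proof}

\section{Measurable Exponents}\label{s5}

In this section, $\pp$ is only assumed to be measurable, with $1<p_-\le p_+<\infty$, and $p'(\cdot)$ is its conjugate exponent. For $\pp\in LH$, the following theorem is contained in \cite{np25}. For $m=1$, it is due to Lerner \cite{l26}; see also \cite{gor26}.

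\begin{theorem}\label{dual}
Let $W$ be an almost everywhere invertible matrix weight. Then the inequalities
\begin{equation}\label{both}
\|M^W\vec f\|_\pp\le K\|W\vec f\|_\pp\quad\text{and}\quad\|M^{W^{-1}}\vec g\|_{p'(\cdot)}\le K'\|W^{-1}\vec g\|_{p'(\cdot)},
\end{equation}
each for some constant and all measurable functions, are equivalent. If they hold, then $\|WT\vec f\|_\pp\lesssim\|W\vec f\|_\pp$ for every Calder\'on--Zygmund operator $T$ and every bounded $\vec f$ with compact support.
\end{theorem}

We follow \cite{l26} in deriving geometric decay from concavity. That argument uses coefficients that grow geometrically along nested cubes. We avoid this requirement by separating the generations.

\begin{proof}
Assume the first inequality. We claim that Theorem \ref{main}(v) holds. Let $\|M^W\vec f\|_\pp<\infty$, and let $\cS$ be sparse. By Lemma \ref{semi}(iv), it suffices to estimate $\sum_{Q\in\cS}|W\vec z_Q|\one_Q$, where $|A\vec z_Q|\le\av Q(A)$ for all $A$. Let $D_Q^l$ be the set of points of $Q$ whose smallest cube in $\cS$ lies exactly $l$ generations below $Q$.

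Fix $t\ge0$, and let $\cS'$ consist of the cubes whose generation lies in a given class modulo $t+1$. The sets $D_Q^l$ with $Q\in\cS'$ and $0\le l\le t$ are pairwise disjoint. Put
$$
\vec h_l:=\sum_{Q\in\cS'}\vec z_Q\one_{D_Q^l}\quad\text{and}\quad\vec H_l:=\vec h_l+\dots+\vec h_t.
$$
On any cube lying $l$ generations below $Q\in\cS'$, we have $\vec h_l=\vec z_Q$ on at least half of that cube. Hence $|W\vec H_{l+1}|\le2M^W\vec h_l$, and so $\|W\vec H_{l+1}\|_\pp\le2K\|W\vec h_l\|_\pp$. Since the supports are disjoint, \eqref{mod} gives
$$
\|W\vec H_{l+1}\|_\pp^{p_+}+\|W\vec h_l\|_\pp^{p_+}\le\|W\vec H_l\|_\pp^{p_+}.
$$
Thus $\|W\vec H_{l+1}\|_\pp\le\theta\|W\vec H_l\|_\pp$, where $\theta:=[1+(2K)^{-p_+}]^{-1/p_+}<1$. As $|W\vec H_0|\le M^W\vec f$, we get $\|W\vec h_t\|_\pp\le\theta^t\|M^W\vec f\|_\pp$. Summing over the $t+1$ classes and over $t$ proves the claim. The implication (v) $\Rightarrow$ (ii) of Theorem \ref{main} did not use $\pp\in LH$, so the assertion about $T$ follows.

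We turn to the second inequality in \eqref{both}. By the three lattice theorem and monotone convergence, we may assume that $\vec g$ is bounded with compact support and that the supremum in $M^{W^{-1}}\vec g$ runs over finitely many cubes of one lattice. Let $\mu$ now be associated with $\vec g$. Among these cubes, select the maximal ones and then, inside each selected $Q$, the maximal $R$ with $\av R\not\le2d\av Q$. By Lemma \ref{semi}(ii), this gives a sparse $\cS$ with
$$
M^{W^{-1}}\vec g(x)\le2d\sum_{Q\in\cS}\one_Q(x)\fint_Q|W^{-1}(x)\vec g(y)|\,dy.
$$
Let $\{\vec e_j\}$ be the standard basis of $\mathbb C^m$. Since $W$ is self-adjoint,
$$
|W^{-1}(x)\vec g(y)|\le|W^{-1}(y)\vec g(y)|\sum_j|W(y)W^{-1}(x)\vec e_j|.
$$
Take $h\ge0$ such that the functions $\vec f_j:=hW^{-1}\vec e_j$ are bounded with compact support. By Fubini's theorem, H\"older's inequality, the claim, and the first inequality in \eqref{both},
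$$
\int hM^{W^{-1}}\vec g\lesssim\sum_j\int|W^{-1}(y)\vec g(y)|\sum_{Q\in\cS}\one_Q(y)\fint_Q|W(y)\vec f_j(x)|\,dx\,dy
\lesssim\|W^{-1}\vec g\|_{p'(\cdot)}\|h\|_\pp.
$$
Monotone convergence removes the restriction on $h$, and duality gives the second inequality in \eqref{both}. The converse follows by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhyy26} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Besov--Triebel--Lizorkin-type spaces with matrix $A_\infty$ weights, Sci. China Math. 69 (2026), 383--460.

\bibitem{cyyz26} Y. Chen, D. Yang, W. Yuan and Z. Zeng, Atomic characterization and its applications of matrix-weighted variable Hardy spaces, arXiv:2605.20597.

\bibitem{cg01} M. Christ and M. Goldberg, Vector $A_2$ weights and a Hardy--Littlewood maximal function, Trans. Amer. Math. Soc. 353 (2001), 1995--2002.

\bibitem{cf74} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

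\bibitem{cr80} R. R. Coifman and R. Rochberg, Another characterization of BMO, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{cf13} D. Cruz-Uribe and A. Fiorenza, Variable Lebesgue Spaces. Foundations and Harmonic Analysis, Birkh\"auser/Springer, Heidelberg, 2013.

\bibitem{dptv24} K. Domelevo, S. Petermichl, S. Treil and A. Volberg, The matrix $A_2$ conjecture fails, i.e. $3/2>1$, arXiv:2402.06961.

\bibitem{fs72} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{gptv04} T. A. Gillespie, S. Pott, S. Treil and A. Volberg, Logarithmic growth for weighted Hilbert transforms and vector Hankel operators, J. Operator Theory 52 (2004), 103--112.

\bibitem{g03} M. Goldberg, Matrix $A_p$ weights via maximal functions, Pacific J. Math. 211 (2003), 201--220.

\bibitem{gor26} F. Gon\c{c}alves, T. Oikari and T. Roberts, An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces, arXiv:2611.33058.

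\bibitem{h09} P. H\"ast\"o, Local-to-global results in variable exponent spaces, Math. Res. Lett. 16 (2009), 263--278.

\bibitem{jqwx26} Y. Jiao, X. Quan, L. Wu and G. Xie, On the matrix $A_p$ conjecture, arXiv:2609.14584.

\bibitem{km84} L. Kahanp\"a\"a and L. Mejlbro, Some new results on the Muckenhoupt conjecture concerning weighted norm inequalities connecting the Hilbert transform with the maximal function, in: Proceedings of the Second Finnish--Polish Summer School in Complex Analysis, pp. 53--72, Bericht 28, Univ. Jyv\"askyl\"a, 1984.

\bibitem{l20} A. K. Lerner, A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities, Math. Ann. 378 (2020), 425--446.

\bibitem{l26} A. K. Lerner, Dual boundedness of the maximal operator on concave Banach function spaces, arXiv:2608.01140.

\bibitem{ln19} A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, Expo. Math. 37 (2019), 225--265.

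\bibitem{lo26} A. K. Lerner and S. Ombrosi, The $C_p$ conjecture of Muckenhoupt, arXiv:2610.34099.

\bibitem{m81} B. Muckenhoupt, Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function, in: Functional Analysis and Approximation (Oberwolfach, 1980), pp. 219--231, Birkh\"auser, Basel, 1981.

\bibitem{mr22} P. A. Muller and I. P. Rivera-R\'{\i}os, Quantitative matrix weighted estimates for certain singular integral operators, J. Math. Anal. Appl. 509 (2022), Paper No. 125939.

\bibitem{nptv17} F. Nazarov, S. Petermichl, S. Treil and A. Volberg, Convex body domination and weighted estimates with matrix weights, Adv. Math. 318 (2017), 279--306.

\bibitem{nt96} F. Nazarov and S. Treil, The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis, St. Petersburg Math. J. 8 (1997), 721--824.

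\bibitem{np25} Z. Nieraeth and M. Penrod, Matrix-weighted bounds in variable Lebesgue spaces, Ann. Fenn. Math. 50 (2025), 519--548.

\bibitem{s83} E. T. Sawyer, Norm inequalities relating singular integrals and the maximal function, Studia Math. 75 (1983), 253--263.

\bibitem{tv97} S. Treil and A. Volberg, Wavelets and the angle between past and future, J. Funct. Anal. 143 (1997), 269--308.

\bibitem{v97} A. Volberg, Matrix $A_p$ weights via $S$-functions, J. Amer. Math. Soc. 10 (1997), 445--466.

\bibitem{y90} K. Yabuta, Sharp maximal function and $C_p$ condition, Arch. Math. (Basel) 55 (1990), 151--155.

\bibitem{yyz1} D. Yang, W. Yuan and Z. Zeng, Variable Muckenhoupt $A_\infty$ weights, arXiv:2605.12941.

\bibitem{yyz2} D. Yang, W. Yuan and Z. Zeng, Matrix-weighted variable Besov spaces, arXiv:2509.07786.

\end{thebibliography}
\end{document}
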